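\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\cycl}{cycl}
\DeclareMathOperator{\dih}{dih}
\newenvironment{pf}[1][Proof]{\par{\bf #1: }}{\hfill$\Box$\par}

\title{On Dan's formula for the $4$-hyperlogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof by hand of Dan's cyclic formula, with its misprints
corrected, which reduces the $4$-hyperlogarithm to functions of two
variables. All its terms are values of one $5$-linear form. After
expansion, the words in five letters give the hyperlogarithm, those in
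four letters cancel, and those in three letters give the $4$-logarithms.

\begin{center}{\bf R\'esum\'e}\end{center}

On d\'emontre \`a la main la formule cyclique de Dan, corrig\'ee de ses
coquilles. Tous ses termes sont des valeurs d'une m\^eme forme
$5$-lin\'eaire, et il suffit de trier les mots de son d\'eveloppement
suivant le nombre de leurs lettres distinctes.
\end{abstract}

\section{Statement of the formula}

The hyperlogarithm of weight $n$ is the iterated integral of the forms
$dz/(z-a_1),\dots,dz/(z-a_n)$ from $a_0$ to $a_{n+1}$. Its counterpart
modulo products over a field $K$ is a symbol
$[a_0|a_1,\dots,a_n|a_{n+1}]$ in a $\Q$-vector space $\HH_n(K)$ ([D1],
[D2]), whose defining rules are recalled in Section 2. As in [D2], put
$$[x]_4=[0|x,0,0,0|1],\qquad [x,y]_{3,1}=[0|x,0,0,y|1].$$
The first element is the class of the $4$-logarithm. For points of
$\PP^1(K)$ put
$$(abcd)=\frac{(a-c)(b-d)}{(a-d)(b-c)},\qquad
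T(a,b,c,d,e)=[(abcd),(abce)]_{3,1}.$$
Let $\cycl$ be the sum over the five cyclic permutations of $A,B,C,D,E$.
Define three functions $g,h,f$ of $(A,B,C,D,E)$ by
\begin{align*}
g={}&\cycl\{T(A,B,C,D,E)-T(E,D,C,B,A)\\
&\qquad\quad-3T(A,B,D,C,E)+3T(E,D,B,C,A)\},\\[1ex]
h={}&\cycl\Big\{\Big[\frac{B-C}{B-A}\Big]_4-\Big[\frac{A-B}{A-D}\Big]_4
+\Big[\frac{B-A}{B-D}\Big]_4-\Big[\frac{D-B}{D-A}\Big]_4\Big\},\\[1ex]
20f={}&g(A,B,C,D,E)-g(\infty,B,C,D,E)-g(A,\infty,C,D,E)\\
&-g(A,B,\infty,D,E)-g(A,B,C,\infty,E)-g(A,B,C,D,\infty)+10h.
\end{align*}

\begin{theor}\label{main}
Let $K$ be any field and $A,\dots,F\in K$. Then, in $\HH_4(K)$,
$$[A|B,C,D,E|F]=f(A,B,C,D,E)-f(B,C,D,E,F).$$
In particular the elements $[x,y]_{3,1}$ and $[x]_4$ span $\HH_4(K)$.
\end{theor}

The points need not be distinct. A term which loses its meaning when points
coincide is given a value in paragraph 3.1, and this value is an explicit
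combination of $4$-logarithms (Lemma \ref{deg}).

This is Th\'eor\`eme 3 of [D1], in corrected form. The formula printed
there is known to be wrong because of misprints, and was repaired by Gangl
(see [C1], Introduction and Theorem 4.6). The statement above differs from
the printed one in three places: [D1] has $(BCDE)$ for $(ABCE)$ in the
first term of $g$, the opposite sign for the first term of $h$, and $-20f$
for $20f$. The proof below determines all the signs independently of [C1].

In [D1] the formula is reduced, by iterating the cobracket, to an identity
between tensors of rank four, and the long verification of that identity is
not printed. We know of no earlier proof that avoids such a verification.
The last sentence of the theorem can also be reached by general methods of
depth reduction: see [D2] (corrected in [C1], Theorem 4.2), [GR] (starting
from Proposition 2.9) and [R]. These methods lead to other formulas. From
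[D2] and [GR] we borrow the idea of expanding multilinearly after a change
of the point at infinity. We add the observation that the alternating sum
in $f$ sorts the words of such an expansion by their number of distinct
letters. This leaves four words in five letters and eighteen words in three
letters to add up.

\section{Correlators on the projective line (after Goncharov and Rudenko)}

The two propositions of this section are the basic properties of
Goncharov's correlators ([G2]; [GR], Section 2; [CMRR], Section 2), and a
reader who knows them can go on to Section 3. We prove them because
$\HH_n(K)$ is defined by hyperlogarithms and not by correlators.

Write $[a|W|b]$ for a symbol whose middle entries form the word $W$, and
extend it linearly in $W$. Divergent symbols have their usual
shuffle-regularised values ([G1]). This convention is implicit in [D1],
where divergent symbols arise both from the cobracket and from
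specialisation. The construction of $\HH_n(K)$ and of its cobracket
$\delta$ (see [D2], or [C1], Section 2) is used only through the following
rules.

\begin{itemize}
\item[(H1)] $\HH_1(K)=K^\times\otimes\Q$ and
$[a|x|b]=\log(b-x)-\log(a-x)$. Here $\log x$ is the class of $x$, and
$\log0=0$.

\item[(H2)] $[a|X\sh Y|b]=0$ for nonempty words $X,Y$, where $\sh$ is the
shuffle product. In particular $[a|x^n|b]=0$ for $n\ge2$.

\item[(H3)] $\delta[a|W|b]=\sum_{W=XYZ}[p|Y|q]\wedge[a|XZ|b]$. Here $Y$
and $XZ$ are nonempty, and $p,q$ are the left and right neighbours of $Y$
in $aWb$.

\item[(H4)] If a combination of symbols of weight $n\ge2$ over $K(t)$ is
killed by $\delta$, its specialisations at all points of $\PP^1(K)$ are
equal in $\HH_n(K)$.
\end{itemize}

The definition states (H4) for $t=0,1$; a change of the coordinate $t$
gives any other pair. We specialise only symbols in which at most one entry
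depends on $t$, and only in two situations. If this entry takes a finite
value, one substitutes that value. If it is a middle entry $a_i$ and
becomes infinite, the symbol becomes $0$, as does the form $dz/(z-a_i)$.

\subsection{Step 1: Reduction of the hyperlogarithm to a cyclic bracket}

For $a_i\in K$ put $\br{a_0a_1}=\log(a_0-a_1)$ and, for $n\ge2$,
\begin{equation}\label{def}
\br{a_0\cdots a_n}=\sum_{i=1}^n\,[0|0^{n-i}a_0\cdots a_{i-1}|a_i].
\end{equation}
For a word $U$ put
$$\Delta(U)=\sum_{YqY'}\br{Yq}\wedge\br{qY'}.$$
The sum runs over all ways of reading $U$ cyclically as $YqY'$, with $q$ a
letter and $Y,Y'$ nonempty. The next proof adapts an argument of Rudenko
(see [C2], Proposition 2.2, and [CMRR], Proposition 19).

\begin{prop}\label{cyc}
a) The bracket is invariant under cyclic permutations.

b) $[a|W|b]=\br{Wb}-\br{aW}$.

c) $\delta\br{U}=\Delta(U)$.
\end{prop}

\begin{pf}
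We use induction on the weight $n$, for all fields at once. The case $n=1$
is (H1). Let $W$ have length $n\ge2$. Sort the terms of $\Delta(Wb)$
according to whether $b$ lies in $Y$, and those of $\Delta(aW)$ according
to whether $a$ lies in $Y'$. In the notation of (H3), a) and b) in lower
weight give
\begin{align*}
\Delta(Wb)&=\sum_{W=XYZ}[p|Y|q]\wedge\br{XZb}
+\sum_{W=XZ}\br{aX}\wedge\br{Zb},\\
\Delta(aW)&=\sum_{W=XYZ}[p|Y|q]\wedge\br{aXZ}
+\sum_{W=XZ}\br{aX}\wedge\br{Zb},
\end{align*}
with $X,Z$ nonempty in the right-hand sums. Hence
$\delta[a|W|b]=\Delta(Wb)-\Delta(aW)$. After adding the zero term
$[0|0^n|a_0]$ to (\ref{def}), its cobracket telescopes to
$\Delta(a_0\cdots a_n)-\Delta(0^{n+1})=\Delta(a_0\cdots a_n)$. This is c).

It follows that in a) and in b) the two sides have the same cobracket, over
any field. Each variable fills at most one entry of each symbol involved.
By (H4), the difference of the two sides does not change when the variables
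are replaced by $0$, one at a time. At the end every symbol is
$[0|0^n|0]=0$.
\end{pf}

\subsection{Step 2: Passing from the affine line to the projective line}

Let $V$ be the $\Q$-vector space of divisors of degree zero on $\PP^1(K)$,
and let $v(c)$ be the multiplicity of a point $c$ in $v\in V$. Identify a
point $a$ with the vector $(a)-(\infty)$. The points of $K$ then form a
basis of $V$, and \emph{the point $\infty$ is the zero vector}. Extend the
bracket multilinearly to $V$. From now on, sums and differences inside
$\br{\ }$ are taken in $V$, never in $K$.

\begin{prop}\label{proj}
In weight $n\ge2$ the form $\br{v_0,\dots,v_n}$ is invariant under
$PGL_2(K)$, and $\br{v,X\sh Y}=0$ for $v\in V$ and nonempty words $X,Y$
in vectors of $V$.
\end{prop}

\begin{pf}
First, for every $p\in\PP^1(K)$,
\begin{equation}\label{cob}
\delta\br{v_0,\dots,v_n}=\sum_{YvY'}\ \sum_{c\in\PP^1(K)}
v(c)\,\br{Y,c-p}\wedge\br{c-p,Y'},
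\end{equation}
where $YvY'$ runs over the cyclic readings of $v_0\cdots v_n$ as before.
For $p=\infty$ this is Proposition \ref{cyc} c). Since $\sum v(c)=0$ and
$\sum v(c)c=v$, passing from $\infty$ to $p$ subtracts
$$\sum\br{Yv}\wedge\br{pY'}+\sum\br{Yp}\wedge\br{vY'}.$$
Both sums run over the cuts of the cyclic word into an arc $X$ of length at
least $2$ and a nonempty arc $Z$. Their terms are $\br X\wedge\br{pZ}$ and
its opposite, so (\ref{cob}) holds.

Next let $\gamma\in PGL_2(K)$ and consider weight one. With
$\tilde a=(a,1)$ and $\tilde\infty=(1,0)$ one has
$\br{u,v}=\sum_{a\ne b}u(a)v(b)\log\det(\tilde a,\tilde b)$. Replacing
$a,b$ by $\gamma a,\gamma b$ adds to the logarithm a term of the form
$\mu_a+\mu_b$. The sum of $u(a)v(b)(\mu_a+\mu_b)$ over all pairs, equal or
not, is zero. So, with $\lambda_c=-2\mu_c$,
$$\br{\gamma u,\gamma v}=\br{u,v}+\sum_c u(c)v(c)\lambda_c.$$

Now let $n\ge2$, and assume invariance in the weights $2,\dots,n-1$ over
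all fields. Work over the infinite field $K(t)$, and choose $p$ outside the
supports of the $v_i$. Compare (\ref{cob}) for $v_i,p$ with (\ref{cob}) for
$\gamma v_i,\gamma p$. Only the factors of weight one change. Two
neighbours $v,v'$ in the cyclic word, with complementary arc $Z$,
contribute to the difference
$$\sum_c v(c)v'(c)\big(\br{Z,c-p}\wedge\lambda_c
+\lambda_c\wedge\br{c-p,Z}\big)=0.$$
(For $n=2$ there are also multiples of $\lambda_c\wedge\lambda_c=0$.)
Thus, for $v_1,\dots,v_n$ defined over $K$, $\delta$ kills
$$\alpha(t)=\br{\gamma(t)-\gamma(\infty),\gamma v_1,\dots,\gamma v_n}
-\br{t,v_1,\dots,v_n}.$$
In each symbol of (\ref{def}) the letter $a_0$ occurs once, as a middle
entry. So (H4) gives $\alpha(a)=\alpha(\infty)=0$ for all $a\in K$, which
is the invariance.

For the last assertion, linearity and invariance allow us to take
$v=(1)-(0)$. It then follows from Proposition \ref{cyc} and (H2).
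\end{pf}

\section{The case $n=4$}

The cobracket plays no further part. Propositions \ref{cyc} and \ref{proj}
and the identity of words $abcd+dcba=a\sh bcd-ba\sh cd+cba\sh d$ give
\begin{equation}\label{rev}
\br{abcde}=-\br{edcba}\qquad(a,\dots,e\in V).
\end{equation}
Every set of at most two vertices of a regular pentagon is preserved by a
reflection. Therefore \emph{the bracket of a word with at most two distinct
letters is zero}. We abbreviate $\br{xxxyz}$ to $\br{x^3yz}$. By
(\ref{rev}) it is antisymmetric in $y,z$.

\subsection{Passing from cross-ratios to words}

For points of $\PP^1(K)$ with $a,b,c$ distinct and $d,e\neq a$, one has
\begin{align}
T(a,b,c,d,e)&=\br{b-a,\,b-a,\,e-a,\,c-b,\,d-a},\label{T}\\
[(abcd)]_4&=\br{b-a,\,b-a,\,b-a,\,c-a,\,d-a}.\label{L}
\end{align}
Indeed, by invariance we may take $(a,b,c)=(\infty,0,1)$. Then $(abcd)=d$
and $(abce)=e$, and both formulas follow from Proposition \ref{cyc} and
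$\br{bbbbd}=0$. In particular
\begin{equation}\label{li}
\Big[\frac{x-z}{x-y}\Big]_4=\br{x^3yz}.
\end{equation}
When points coincide and the left side of (\ref{T}) or (\ref{li}) has no
meaning, we define it by the right side. For (\ref{li}) this value is $0$.

For a function $\varphi$ of five points put
$$\dih\varphi=\cycl\{\varphi(A,B,C,D,E)-\varphi(E,D,C,B,A)\}.$$
This is the sum over the symmetries of the pentagon, with the sign $-$ for
reflections. Then
$$g=\dih\tau,\qquad \tau=T(A,B,C,D,E)-3T(A,B,D,C,E).$$
Expand $T$, $\tau$ and $g$ by (\ref{T}), treating their five arguments as
independent letters. Let $T_k,\tau_k,g_k$ collect the words with exactly
$k$ distinct letters, so that $g=g_5+g_4+g_3$. Putting a letter equal to
$\infty$ deletes the words which contain it. A word with $k$ distinct
letters thus survives in $5-k$ of the five terms subtracted in the
definition of $f$, and its total multiplicity is $1-(5-k)=k-4$. Hence
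\begin{equation}\label{sort}
20f=g_5-g_3+10h.
\end{equation}

\subsection{The words in five letters}

\begin{lemma}\label{five}
$g_5=-20\br{ABCDE}$.
\end{lemma}

\begin{pf}
By (\ref{T}), $T_5(a,b,c,d,e)=-\br{abecd}-\br{baecd}$. So
$$\tau_5=-\br{ABECD}-\br{BAECD}+3\br{ABEDC}+3\br{BAEDC}.$$
Apply $\br{A,E\sh BCD}=0$ to the first word and (\ref{rev}) to the other
three:
$$\tau_5=-2\br{ABCDE}+\br{AEBCD}+\br{ABCED}+\br{ABDCE}-3\br{BACDE}.$$
Each of the last four words comes from the cyclic word $ABCDE$ by
exchanging two neighbours. They therefore have the same image under $\dih$,
and they cancel. Finally $\dih\br{ABCDE}=10\br{ABCDE}$ by (\ref{rev}).
\end{pf}

\subsection{The words in three letters}

\begin{lemma}\label{deg}
$T(a,b,c,d,e)$ is antisymmetric in $d,e$. It vanishes if $a=b$, $b=c$,
$a=d$, $a=e$ or $d=e$. Moreover
\begin{align*}
T(\infty,b,\infty,d,e)&=-3\br{b^3de},\\
T(a,\infty,c,d,\infty)&=-\br{a^3cd},\\
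T(a,b,\infty,d,\infty)&=2\br{d^3ab}-\br{a^3bd}-\br{b^3ad}.
\end{align*}
\end{lemma}

These degenerations are known (compare [GR], Section 1.2). The last one
amounts to the classical reduction of Nielsen's function $S_{2,2}$.

\begin{pf}
The antisymmetry, the vanishing and the second formula are read off from
(\ref{T}) and (\ref{rev}). The left side of the first formula is
$-\br{bbebd}$, which equals $3\br{b^3ed}$ because $b\sh bbe=3bbbe+bbeb$.

The left side of the third formula is $\br{uuabd}$, where $u=b-a$.
Substituting $b=a+u$, one checks the identity of words
$$uuab+2uuua+aaab+bbba=b\sh uua+u\sh aaa+2aaaa.$$
Hence $\br{uuabd}=-2\br{u^3ad}-\br{a^3bd}-\br{b^3ad}$. It remains to see
that $-\br{u^3ad}=\br{d^3ab}$. If $a,b,d,\infty$ are distinct, both sides
equal $[\frac{d-b}{d-a}]_4$, by (\ref{L}) with $c=\infty$ and by
(\ref{li}). Otherwise at most two distinct nonzero letters occur, and both
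sides vanish.
\end{pf}

\begin{lemma}\label{three}
$g_3=10h$.
\end{lemma}

\begin{pf}
A word with three distinct letters omits exactly one pair of letters. So
$T_3$ is the sum of the ten values of $T$ with two arguments at $\infty$.
By Lemma \ref{deg}, $T_3(a,b,c,d,e)$ is the sum of the first column of the
table below.

Write $A_0,\dots,A_4$ for $A,\dots,E$, with indices modulo $5$, and put
$\ell_{ij}=\dih\br{A_k^3A_{k+i}A_{k+j}}$. This does not depend on $k$, and
$\ell_{ij}=-\ell_{ji}=-\ell_{-i,-j}$. In particular $\ell_{34}=\ell_{12}$
and $\ell_{24}=\ell_{13}$. Applying $\dih$ to each term gives
$$\begin{array}{r|c|c}
(a,b,c,d,e)&(A,B,C,D,E)&(A,B,D,C,E)\\ \hline
-3\br{b^3de}&-3\ell_{23}&-3\ell_{13}\\
-\br{a^3cd}&-\ell_{23}&\ell_{23}\\
\br{a^3ce}&\ell_{13}&\ell_{12}\\
2\br{d^3ab}&2\ell_{23}&2\ell_{12}\\
-\br{a^3bd}&-\ell_{13}&-\ell_{12}\\
-\br{b^3ad}&\ell_{13}&\ell_{14}\\
-2\br{e^3ab}&-2\ell_{12}&-2\ell_{12}\\
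\br{a^3be}&\ell_{14}&\ell_{14}\\
\br{b^3ae}&-\ell_{12}&-\ell_{12}\\ \hline
\text{sum}&-3\ell_{12}+\ell_{13}+\ell_{14}-2\ell_{23}
&-\ell_{12}-3\ell_{13}+2\ell_{14}+\ell_{23}
\end{array}$$
The first sum minus three times the second is
$g_3=10\ell_{13}-5\ell_{14}-5\ell_{23}$. By the definition of $\dih$,
\begin{gather*}
\ell_{13}=\cycl\{\br{B^3DA}-\br{A^3DB}\},\\
\ell_{14}=-2\cycl\br{B^3AC},\qquad \ell_{23}=2\cycl\br{D^3AB}.
\end{gather*}
Thus $g_3=10\cycl\{\br{B^3AC}-\br{A^3DB}+\br{B^3DA}-\br{D^3AB}\}$, which is
$10h$ by (\ref{li}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Formula (\ref{sort}) and Lemmas \ref{five} and \ref{three} give
$$f(A,B,C,D,E)=-\br{ABCDE}.$$
The formula of the theorem is now Proposition \ref{cyc} b). For the
assertion on spanning, consider a term $T$ with two equal arguments. The
right side of (\ref{T}) is invariant under $PGL_2(K)$, so these arguments
can be moved to $\infty$. By Lemma \ref{deg} and (\ref{li}), the term is
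then a combination of elements $[x]_4$.
\end{pf}

\vskip 4mm
{\bf Bibliography:}

[C1]: S. Charlton: A review of Dan's reduction method for multiple
polylogarithms, arXiv:1703.03961 (2017)

[C2]: S. Charlton: Symmetries of weight 6 multiple polylogarithms and
Goncharov's Depth Conjecture, arXiv:2405.13853 (2024)

[CMRR]: S. Charlton, A. Matveiakin, D. Radchenko, D. Rudenko: The Hopf
algebra of formal multiple polylogarithms, arXiv:2411.15071 (2024)

[D1]: N. Dan: Sur la conjecture de Zagier pour $n=4$, arXiv:0809.3984
(2008)

[D2]: N. Dan: Sur la conjecture de Zagier pour $n=4$. II, arXiv:1101.1557
(2011)

[G1]: A. B. Goncharov: Galois symmetries of fundamental groupoids and
noncommutative geometry, Duke Math. J. 128 (2005), p. 209--284

[G2]: A. B. Goncharov: Hodge correlators, J. Reine Angew. Math. 748
(2019), p. 1--138

[GR]: A. B. Goncharov, D. Rudenko: Motivic correlators, cluster varieties
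and Zagier's conjecture on $\zeta_F(4)$, arXiv:1803.08585 (2018)

[R]: D. Rudenko: On the Goncharov depth conjecture and a formula for
volumes of orthoschemes, J. Amer. Math. Soc. 36 (2023), p. 1003--1060

\end{document}
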